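# Transference between cyclic groups for all systems of linear forms, with a polylogarithmic rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela and Sisask proved that the minimal density of a linear configuration in subsets of $\mathbb Z_p$ of given density converges as $p\to\infty$, provided the forms are homogeneous and pairwise independent. We remove both hypotheses and obtain the error term $O((\log p)^{-c})$. This follows from a transference theorem between cyclic groups, whose error term we show to be optimal up to the value of $c$. One ingredient is an inverse theorem for the Gowers norms with polynomial correlation and polynomial dimension.

## 1. Introduction

A *system of size at most $L$* is a tuple $\Phi=(\varphi_1,\dots,\varphi_t)$ of nonconstant affine-linear forms $\mathbb Z^D\to\mathbb Z$ such that $D$, $t$ and all coefficients, including the constant terms, are at most $L$ in absolute value. For $f:\mathbb Z_N\to\mathbb R$ and $\alpha\in[0,1]$ put
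$$S_\Phi(f)=\mathbb E_{\mathbf n\in\mathbb Z_N^D}\prod_{i=1}^t f(\varphi_i(\mathbf n)),\qquad m_\Phi(\alpha,N)=\min_{A\subseteq\mathbb Z_N,\ |A|\ge\alpha N}S_\Phi(1_A).$$
For a finite family $\mathcal F$ of systems, let $d_{\mathcal F}(N)$ be the largest density of a set $A\subseteq\mathbb Z_N$ with $S_\Phi(1_A)=0$ for all $\Phi\in\mathcal F$. Let $p_1(N)$ be the least prime factor of $N$.

### Previous results

Answering a question of Green, Croot [Cr] proved that $m_\Phi(\alpha,p)$ converges along the primes for three-term progressions. Candela and Sisask [CS] proved that $m_\Phi(\alpha,p)$ and $d_{\mathcal F}(p)$ converge for homogeneous, pairwise linearly independent forms. With a result of Manners [Ma], their argument applies whenever $p_1(N)\to\infty$. It rests on a transference theorem [CS, Theorems 1.7 and 1.8], for which no rate is given. Candela and Szegedy [CSz] later expressed the limit $m_\Phi(\alpha)$ as an extremal problem on a torus for systems of complexity at most 2. I know of no explicit rate in the literature, even for four-term progressions.

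For dependent forms, [CS, Appendix D] treats the pair $(x,kx)$. It leaves open larger systems containing a dependent pair, and shows that these cannot be handled by uniformity norms in the usual way. Avila and Candela [AC] treat families of two-variable equations on the circle using Rokhlin towers.

The proof in [CS] quotes the counting lemma of Green and Tao [GT2], which was later found to need an additional "flag" hypothesis. Altman [Al] proved a counting lemma without that hypothesis. Neither lemma is used here.

### New results

**Theorem 1.** *For every $L$ there are $c,C>0$ with the following property. Let $N,N'\ge2$ and $P=\min(p_1(N),p_1(N'))$. For every $f:\mathbb Z_N\to[0,1]$ there is $f':\mathbb Z_{N'}\to[0,1]$, taking only values taken by $f$, such that*
$$|S_\Phi(f)-S_\Phi(f')|\le C(\log P)^{-c}$$
*for every system $\Phi$ of size at most $L$.*

In particular, sets are transferred to sets. No independence is assumed, so systems such as $(x,\,2x,\,x+1,\,y,\,x+y)$ are included.

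**Corollary 2.**

1. *For every system $\Phi$ there are a function $m_\Phi$ and a constant $c=c(\Phi)>0$ such that, uniformly in $\alpha\in[0,1]$ and $N\ge 2$,*
$$m_\Phi(\alpha,N)=m_\Phi(\alpha)+O_\Phi\big((\log p_1(N))^{-c}\big).$$
2. *For every finite family $\mathcal F$ of systems, $d_{\mathcal F}(N)$ converges as $p_1(N)\to\infty$.*

Theorem 1 is optimal up to the value of $c$, even for the systems considered in [CS].

**Theorem 3.** *There is $c_0>0$ such that for every sufficiently large prime $p$ there is a set $A\subseteq\mathbb Z_p$ with the following property. For every prime $q\ge p^{11}$ and every $f':\mathbb Z_q\to[0,1]$, some system $\Phi$ of homogeneous, pairwise independent forms, of size at most $36$, satisfies*
$$|S_\Phi(1_A)-S_\Phi(f')|\ge c_0(\log p)^{-36}.$$

Thus, for $L\ge36$, the threshold for transference with error $\delta$ is $\exp(\delta^{-\Theta_L(1)})$. We do not claim that the rate in Corollary 2(1) is optimal for each individual $\Phi$, and we give no rate in Corollary 2(2).

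### Outline

We use two deep results: the quasipolynomial inverse theorem of Leng, Sah and Sawhney [LSS], and Leng's equidistribution theorem [Le]. Using the former directly in our argument would give only the rate $\exp(-(\log\log P)^c)$. In §4 we therefore amplify its correlation to a polynomial one by a randomized power iteration, while keeping the dimension polynomial (Theorem 4.1).

In §3 periodic nilsequences are put in the form $F(\exp(xX)\Gamma)$, with $X$ a bounded rational vector. In §5 we show that their statistics are governed by the affine relations of small height satisfied by $X$. This lets us change the period by perturbing $X$. In §6 dependent forms are handled by a random tiling with Følner sets of the affine group. Theorem 3 is proved in §7.

## 2. Preliminaries

Fix $L\ge2$ and put $s=2L$. Implied constants depend only on $L$. We write $|\cdot|$ for the supremum norm on $\mathbb R^d$, and $e(\theta)=e^{2\pi i\theta}$. Inner products and $L^p$ norms on $\mathbb Z_N$ use the uniform probability measure, and $\|\cdot\|_{U^k}$ is the Gowers norm. The truncation of a real function $u$ is $[u]_R=\max(-R,\min(u,R))$. It satisfies
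$$\|u-[u]_R\|_1\le\|u\|_2^2/R.\tag{2.1}$$

The parameter $T$ is always at least 2. A quantity is *$T$-bounded* if its size is at most $\exp(T^{O(1)})$.

### Linear algebra

Let $d\le T^{O(1)}$. An affine subspace of $\mathbb R^d$ is *$T$-rational* if it is cut out by equations with $T$-bounded integer coefficients. By Cramer's rule, a linear subspace is $T$-rational if and only if it is spanned by $T$-bounded integer vectors.

**Lemma 2.1.**

(a) *If $V_1\supseteq\dots\supseteq V_s$ are $T$-rational linear subspaces, then $V_1\cap\mathbb Z^d$ has a $T$-bounded basis such that each $V_i$ is spanned by a final segment. The coordinate map has $T$-bounded norm.*

(b) *Suppose a $T$-rational affine subspace $\mathcal A$ contains a point $X\in N^{-1}\mathbb Z^d$, and $p_1(N)\ge\exp(T^C)$ for a sufficiently large $C$. Then $\mathcal A$ contains a $T$-bounded integer point.*

*Proof.* (a) Choose independent $T$-bounded integer vectors $w_i$ with the required spanning property. The Hermite normal form gives a lattice basis $v_j=\sum_{i\ge j}\theta_{ij}w_i$ with $\theta_{ij}\in[0,1]$. Cramer's rule bounds the coordinate map.

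(b) Cramer's rule gives a $T$-bounded point $Z_1\in\mathcal A$ with a $T$-bounded denominator $\Delta$. Since $\Delta<p_1(N)$, there are integers $a,b$ with $a\Delta+bN=1$. Then $a\Delta Z_1+bNX$ is an integer point of $\mathcal A$. Move it close to $Z_1$ using a basis from (a) for the direction of $\mathcal A$. ∎

### Models

Let $\kappa$ be a common denominator for the Baker–Campbell–Hausdorff (BCH) series up to order $s$. A *model of cost $T$* is a Lie algebra $\mathfrak g=\mathbb R^d$ such that

* $d\le T$ and $\mathfrak g$ is nilpotent of step at most $s$;
* the structure constants in the standard basis $E_1,\dots,E_d$ lie in $\kappa\mathbb Z\cap[-e^T,e^T]$.

Let $G=\exp\mathfrak g$ be the simply connected group. By BCH, $\Gamma=\exp\mathbb Z^d$ is a lattice in $G$. We write $\mathfrak g=\mathfrak g_{(1)}\supseteq\mathfrak g_{(2)}\supseteq\cdots$ for the lower central series.

For $F:G/\Gamma\to\mathbb C$ put
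$$\|F\|=\|F\|_\infty+\sup_{z,\ Y\ne0}\frac{|F(\exp(Y)z)-F(z)|}{|Y|}.$$
This norm is submultiplicative. We use the following routine facts.

**(M1)** Suppose the basis is *triangular*, meaning $[E_i,E_j]\in\operatorname{span}(E_l:l>\max(i,j))$. Removing one coordinate at a time with BCH shows that $\Gamma=\{\prod_i\exp(n_iE_i):n_i\in\mathbb Z\}$. So the basis is a Mal'cev basis.

In this case $\|F\|$ agrees, within a factor $d$, with the usual Lipschitz norm of [Le, LSS]. For one inequality, write a group element as $\prod_i\exp(t_iE_i)$. For the other, write $\exp Y=\exp(Y/m)^m$ and let $m\to\infty$.

**(M2)** Let $\mathfrak h$ be a $T$-rational subalgebra, possibly $\mathfrak g$ itself. Each $\mathfrak h_{(i)}$ is spanned by iterated brackets, so is $T$-rational. Lemma 2.1(a) gives a basis of $\Lambda=\mathfrak h\cap\mathbb Z^d$ adapted to this series, and such a basis is triangular. Brackets of elements of $\Lambda$ lie in $\mathfrak h\cap\kappa\mathbb Z^d=\kappa\Lambda$. Hence this basis makes $\mathfrak h$ a model of cost $T^{O(1)}$. The change of basis affects norms by $T$-bounded factors.

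**(M3)** Every $q\in G$ equals $q_0\gamma$ with $\gamma\in\Gamma$ and $\log q_0$ $T$-bounded: use the fundamental domain of a Mal'cev basis from (M2). Whenever $\log q_0$ is $T$-bounded, so is $\operatorname{Ad}(q_0)$, and therefore $\|F(q_0\,\cdot)\|\le\exp(T^{O(1)})\|F\|$.

### The quoted theorems

These use the standard terminology of [Le, LSS]. Recall that the polynomial sequences for a filtration $(\mathfrak g_j)$ are the maps $\mathbf n\mapsto\exp(\sum_\alpha\mathbf n^\alpha Y_\alpha)$ with $Y_\alpha\in\mathfrak g_{|\alpha|}$. For a multi-index, $|\alpha|$ denotes total degree.

**Theorem A** [LSS, Theorem 1.2]. *Let $k\ge2$ and $0<\varepsilon<1/2$. Let $f:[N]\to\mathbb C$ be 1-bounded with $\|f\|_{U^k[N]}\ge\varepsilon$. There is a nilsequence $F(g(n)\Gamma)$ of degree $k-1$ and dimension at most $T$, with complexity and Lipschitz norm at most $e^T$, such that*
$$\big|\mathbb E_{n\in[N]}f(n)\overline{F(g(n)\Gamma)}\big|\ge e^{-T},\qquad T=(2+\log(1/\varepsilon))^{O_k(1)}.$$

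**Theorem B** [Le, main theorem]. *Let $G/\Gamma$ have step $r$, degree $k$, dimension $d$ and complexity at most $M$, and let $0<\delta<1/10$. Let $F$ be $M$-Lipschitz with a nonzero $G_{(r)}$-frequency $\xi$ of size at most $M/\delta$. Let $g:\mathbb Z^D\to G$ be a polynomial sequence with $|\mathbb E_{\mathbf n\in[R]^D}F(g(\mathbf n)\Gamma)|\ge\delta$.*

*For some $Q=(M/\delta)^{O_{k,D}(d^{O_{k,D}(1)})}$, either $R\le Q$, or there are at most $d$ horizontal characters $\eta_i$ of size at most $Q$ such that*

* *$\|\eta_i\circ g\|_{C^\infty[R]^D}\le Q$ for each $i$;*
* *$\xi([\dots[w_1,w_2],\dots,w_r])=0$ for all $w_1,\dots,w_r\in\bigcap_i\ker\eta_i$.*

The size of $\xi$ is the Lipschitz constant of $e(\xi)$. The first conclusion implies that each nonconstant coefficient of $\eta_i\circ g$ in the binomial basis is within $Q/R$ of an integer.

## 3. Periodic nilsequences

An *$N$-orbit of cost $T$* is a model of cost $T$ together with $X\in N^{-1}\mathbb Z^d$ satisfying $|X|\le e^T$. Since $\exp(NX)\in\Gamma$, the map $x\mapsto\exp(xX)\Gamma$ is well defined on $\mathbb Z_N$.

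Let $\mathcal N_N(T)$ be the class of functions
$$x\mapsto F(\exp(xX)\Gamma)$$
given by such an orbit and a real $F$ with $\|F\|\le e^T$. Functions lie *jointly* in $\mathcal N_N(T)$ if they can be represented on the same orbit.

By taking direct sums, any $r$ members of $\mathcal N_N(T)$ lie jointly in $\mathcal N_N(rT)$. Consequently, a function of $T^{O(1)}$ members of $\mathcal N_N(T)$, with $T$-bounded supremum and Lipschitz constant, lies in $\mathcal N_N(T^{O(1)})$.

**Lemma 3.1.** *Let $(\mathfrak g,X)$ be an $N$-orbit of cost $T$, and let $q\in G$ satisfy $\operatorname{Ad}(q)X=X$. The functions $F(\exp(xX)q\Gamma)$, for real $F$ with $\|F\|\le e^T$, lie jointly in $\mathcal N_N(T^{O(1)})$.*

*Proof.* Write $q=q_0\gamma$ as in (M3), and put $X_0=\operatorname{Ad}(q_0^{-1})X=\operatorname{Ad}(\gamma)X$. The first expression shows that $X_0$ is $T$-bounded. The second shows that $X_0\in N^{-1}\mathbb Z^d$. Finally, $F(\exp(xX)q\Gamma)=F(q_0\exp(xX_0)\Gamma)$. ∎

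No bound on $q$ is needed. We apply the lemma in groups of polynomials, following the linearization idea of [GTZ, Appendix C].

Suppose a model $\mathfrak g$ has a filtration $\mathfrak g=\mathfrak g_0=\mathfrak g_1\supseteq\cdots$ of degree at most $s$ by coordinate subspaces. Let $\mathfrak p_n$ be the Lie algebra of polynomial maps $\mathbb R^n\to\mathfrak g$, with the pointwise bracket, that has basis
$$y\mapsto(\kappa y)^\alpha E_i\qquad(E_i\in\mathfrak g_{|\alpha|}).$$
It is a model of dimension at most $d(n+1)^s$, and its nonzero structure constants are among those of $\mathfrak g$. Evaluation at a point of $\mathbb Z^n$ is a homomorphism $\exp\mathfrak p_n\to G$ that sends the lattice into $\Gamma$. For $|y|\le2$, evaluation at $y$ has norm $O((n+1)^s)$ as a map $\mathfrak p_n\to\mathfrak g$.

**Lemma 3.2 (translates).** *Let $u_1,\dots,u_r\in\mathcal N_N(T)$ and $h\in\mathbb Z^n$, where $r,n\le T$. All the functions $u_i(\cdot+\omega\cdot h)$, for $i\le r$ and $\omega\in\{0,1\}^n$, lie jointly in $\mathcal N_N(T^{O(1)})$.*

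*Proof.* Represent the $u_i$ by functions $F_i$ on one orbit $(\mathfrak g,X)$. By (M2) we may assume that the basis is adapted to the lower central series. Form $\mathfrak p_n$ for this filtration.

View $X$ as a constant polynomial, and put $q(y)=\exp((y\cdot h)X)$. Then $\operatorname{Ad}(q)X=X$. The function $p\mapsto F_i(p(\omega)\Gamma)$ descends to the nilmanifold of $\mathfrak p_n$ and has $T$-bounded norm. Its value at $\exp(xX)q$ is $u_i(x+\omega\cdot h)$. Apply Lemma 3.1. ∎

The idea of deducing a periodic inverse theorem from the one on intervals is due to Manners [Ma]. We need the following quantitative form.

**Lemma 3.3.** *Let $2\le k\le L$ and $0<\varepsilon\le1/2$. If $f:\mathbb Z_N\to[-1,1]$ has $\|f\|_{U^k}\ge\varepsilon$, then some 1-bounded $\chi\in\mathcal N_N(\varepsilon^{-O(1)})$ satisfies $\langle f,\chi\rangle\ge\exp(-\varepsilon^{-O(1)})$.*

*Proof.* One of the three intervals $I=\mathbb Z\cap(jN/3,(j+1)N/3]$, $j=0,1,2$, has $\|f1_I\|_{U^k}\ge\varepsilon/3$. Cubes modulo $N$ with vertices in $I$ lift to cubes in $\mathbb Z$, so also $\|f1_I\|_{U^k[N]}\ge\varepsilon/3$.

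Apply Theorem A, take a real or imaginary part, and normalize. For some $T=\varepsilon^{-O(1)}$ we obtain a nilsequence as in that theorem, with values in $[-1,1]$, such that
$$\frac1N\sum_{n\in I}f(n)F(g(n)\Gamma)\ge\delta:=e^{-T}.$$
Multiply the Mal'cev basis by $\kappa$ times a common denominator of the structure constants. This gives a model of cost $T^{O(1)}$, whose lattice is contained in the original one by (M1). Lift $F$ to this model.

Choose $\rho:\mathbb R\to[0,1]$ that is $(4/\delta)$-Lipschitz, equals 1 on the convex hull of $I/N$, and vanishes at distance at least $\delta/4$ from it. The function
$$\chi(x)=\sum_{j\in\mathbb Z}\rho(x/N-j)\,F(g(x-jN)\Gamma)$$
is $N$-periodic and 1-bounded, and $\langle f,\chi\rangle\ge\delta/2$. It remains to show that $\chi\in\mathcal N_N(T^{O(1)})$.

Form $\tilde{\mathfrak g}=\mathfrak p_2\rtimes(\mathbb R\partial_1\oplus\mathbb R\partial_2)$, where the $\partial_i$ act by differentiation. Its structure constants lie in $\kappa\mathbb Z$. Give $\partial_i$ weight 1. Give $(\kappa y)^\alpha E_i$ weight $2j-|\alpha|$, where $j$ is maximal with $E_i\in\mathfrak g_j$. Weights lie in $[1,2k-2]$ and are superadditive under brackets. So the step is at most $s$, and $\tilde{\mathfrak g}$ is a model of cost $T^{O(1)}$.

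Put $\sigma_w=\exp(w_1\partial_1+w_2\partial_2)$. Each group element is uniquely $\sigma_wp$ with $p\in\exp\mathfrak p_2$. It lies in the lattice $\tilde\Gamma$ exactly when $w\in\mathbb Z^2$ and $p$ lies in the lattice of $\mathfrak p_2$. With $\rho_0(t)=\max(0,1-|t|)$, define
$$\tilde F(\sigma_wp)=\sum_{j\in\mathbb Z^2}\rho(w_1-j_1)\,\rho_0(w_2-j_2)\,F(p(j)\Gamma).$$
Since $\sigma_wp\,\sigma_m=\sigma_{w+m}\,p(\cdot-m)$, this function is right $\tilde\Gamma$-invariant.

Left multiplication by $\sigma_v$ changes $\tilde F$ by $O(|v|/\delta)$. Left multiplication by $\exp Y$, with $Y\in\mathfrak p_2$, replaces $p(j)$ by $\exp(Y(j-w))p(j)$, and only terms with $|j-w|\le2$ contribute. The Lie product formula now shows that $\|\tilde F\|$ is $T$-bounded.

Take $X=N^{-1}\partial_1+\partial_2$ and $q(y)=g(y_2-Ny_1)$. The polynomial $q$ is constant in the direction $(1/N,1)$, so $\operatorname{Ad}(q)X=X$. For integers $x$ we have $\tilde F(\exp(xX)q)=\chi(x)$. Apply Lemma 3.1. ∎

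## 4. An inverse theorem with polynomial correlation

**Theorem 4.1.** *Let $1\le k\le L$ and $0<\varepsilon\le1/2$, and let $N$ be any positive integer. If $f:\mathbb Z_N\to[-1,1]$ has $\|f\|_{U^k}\ge\varepsilon$, then some 1-bounded $\chi\in\mathcal N_N(\varepsilon^{-O(1)})$ satisfies*
$$\langle f,\chi\rangle\ge\varepsilon^{O(1)}.$$

Compared with Theorem A, this gains polynomial correlation at the price of a larger dimension, complexity and step. It is not the polynomial inverse conjecture, since the Lipschitz norm may be exponential in $\varepsilon^{-O(1)}$.

The case $k=1$ holds with $\chi=\pm1$. Assume the theorem for some $k<L$. We prove it for $k+1$.

For $g:\mathbb Z_N\to[-1,1]$, define the dual function
$$\mathcal Dg(x)=\mathbb E_{h\in\mathbb Z_N^k}\prod_{\omega\in\{0,1\}^k\setminus\{0\}}g(x+\omega\cdot h).$$
The Gowers–Cauchy–Schwarz inequality gives $|\langle u,\mathcal Dg\rangle|\le\|u\|_{U^k}$. We first approximate dual functions, by a descent argument of the kind used in [TTV].

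**Lemma 4.2.** *For $0<\eta\le1/2$ there is a 1-bounded $b\in\mathcal N_N(\eta^{-O(1)})$ with $\|\mathcal Dg-b\|_2\le\eta$.*

*Proof.* Start with $b=0$. If $\|\mathcal Dg-b\|_2>\eta$, then either $\langle\mathcal Dg-b,-b\rangle\ge\eta^2/2$ or
$$\|\mathcal Dg-b\|_{U^k}\ge\langle\mathcal Dg-b,\mathcal Dg\rangle\ge\eta^2/2.$$
In the second case apply the induction hypothesis to $(\mathcal Dg-b)/2$. In both cases $\langle\mathcal Dg-b,\chi\rangle\ge\theta$ for a fixed $\theta=\eta^{O(1)}$, where $\chi$ is either $-b$ or a 1-bounded member of $\mathcal N_N(\eta^{-O(1)})$.

Replace $b$ by $[b+\theta\chi]_1$. This decreases $\|\mathcal Dg-b\|_2^2$ by at least $\theta^2$, so the process stops within $\theta^{-2}$ steps. The final $b$ is a $\theta^{-1}$-Lipschitz function of at most $\theta^{-2}$ members of $\mathcal N_N(\eta^{-O(1)})$. ∎

*Proof of Theorem 4.1 for $k+1$.* Put $\lambda=\varepsilon^{2^{k+1}}/4$.

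**Step 1: an operator.** Identify a kernel $K$ with the operator $Ku(x)=\mathbb E_yK(x,y)u(y)$. Consider the symmetric 1-bounded kernel
$$K_0(x,y)=\mathbb E_{h\in\mathbb Z_N^k}\prod_{\omega\ne0}f(x+\omega\cdot h)f(y+\omega\cdot h).$$
Related operators are studied in [CGS]. By definition and by Gowers–Cauchy–Schwarz,
$$\langle f,K_0f\rangle=\|f\|_{U^{k+1}}^{2^{k+1}}\ge4\lambda,\qquad|\langle u,K_0v\rangle|\le\|u\|_{U^{k+1}}\|v\|_{U^{k+1}}.$$

For each $h\in\mathbb Z_N$, the function $x\mapsto K_0(x,x+h)$ is the dual function of $f\cdot f(\cdot+h)$. Let $a_h$ be its approximation from Lemma 4.2 with $\eta=\lambda^2/4$. Define
$$K(x,x+h)=b_h(x):=\tfrac12\big(a_h(x)+a_{-h}(x+h)\big).$$
This kernel is symmetric and 1-bounded, and $b_h\in\mathcal N_N(\varepsilon^{-O(1)})$ by Lemma 3.2. The Hilbert–Schmidt norm of $K-K_0$ is at most $\lambda^2/4$. Thus
$$Ku=\mathbb E_h\,b_h\,u(\cdot+h),\qquad\langle f,Kf\rangle\ge3\lambda.$$

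We shall construct orthonormal functions $w_1,w_2,\dots$ with $\|Kw_i\|_2\ge\lambda/4$. There can be at most $16\lambda^{-2}$ of them, because $K$ has Hilbert–Schmidt norm at most 1.

Let $\Pi$ be the orthogonal projection onto the complement of the $w_i$ found so far. If $\|\Pi K\Pi\|<\lambda$, stop. Otherwise choose a real unit vector $v=\Pi v$ with $\Pi K\Pi v=\mu v$ and $|\mu|\ge\lambda$. Steps 2 and 3 produce the next $w_i$.

**Step 2: a seed.** The function $g=Kv$ is 1-bounded and has $\|g\|_2\ge\lambda$. Truncating $v$ at $R=4\lambda^{-2}$ and using (2.1) gives
$$\lambda^2\le\langle g,K_0v\rangle+\lambda^2/4\le R\|g\|_{U^{k+1}}+R^{-1}+\lambda^2/4.$$
Hence $\|g\|_{U^{k+1}}\ge\lambda^4/8$. Lemma 3.3 provides a 1-bounded $\chi\in\mathcal N_N(\varepsilon^{-O(1)})$ with
$$\langle v,K\chi\rangle=\langle g,\chi\rangle\ge\delta:=\exp(-\varepsilon^{-O(1)}).$$
So for some $h$, the *seed* $z=b_h\,\chi(\cdot+h)$ satisfies $\langle z,v\rangle\ge\delta$. It is 1-bounded and lies in $\mathcal N_N(\varepsilon^{-O(1)})$. These bounds do not depend on the earlier $w_i$.

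Put $u=\Pi z/\|\Pi z\|_2$. Then $\|\Pi z\|_2\ge\delta$ and $\langle u,v\rangle\ge\delta$.

**Step 3: doubling the correlation.** Suppose $u=\Pi u$ is a unit vector with $\theta:=|\langle u,v\rangle|\ge\delta$. If $\|Ku\|_2\ge\lambda/4$, take $u$ as the next $w_i$.

Otherwise let $m=\lceil16\lambda^{-2}\rceil$, choose $h_1,\dots,h_m\in\mathbb Z_N$ independently and uniformly, and put
$$z=\frac1m\sum_{i=1}^mb_{h_i}\,u(\cdot+h_i).\tag{4.1}$$
Each summand has mean $Ku$ and $L^2$ norm at most 1. Therefore
$$\mathbb E\|z\|_2^2\le\|Ku\|_2^2+\frac1m\le\frac{\lambda^2}8,\qquad\mathbb E\langle z,v\rangle^2\ge\langle Ku,v\rangle^2\ge\lambda^2\theta^2.$$
It follows that some choice of the $h_i$ satisfies
$$\langle z,v\rangle^2\ge4\theta^2\|z\|_2^2+\lambda^2\theta^2/2.$$
For this choice $\|\Pi z\|_2\ge|\langle z,v\rangle|\ge\lambda\delta/2$. Replace $u$ by $\Pi z/\|\Pi z\|_2$. This at least doubles $|\langle u,v\rangle|$. Since $|\langle u,v\rangle|\le1$, we find the next $w_i$ after at most $\log_2(1/\delta)=\varepsilon^{-O(1)}$ repetitions.

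**Step 4: the cost.** The whole construction produces $\varepsilon^{-O(1)}$ unit vectors $u$. List all shifts chosen in Step 3, in order and with repetitions, as $\mathbf h=(h_1,\dots,h_n)$. Then $n\le\varepsilon^{-O(1)}$. Apply Lemma 3.2 once, to all the seeds and all the $b_{h_i}$. Their translates by $\omega\cdot\mathbf h$, for $\omega\in\{0,1\}^n$, lie jointly in $\mathcal N_N(T)$ with $T=\varepsilon^{-O(1)}$. Fix the orbit that represents them, and put
$$M=\frac{2(e^T+16\lambda^{-2})}{\lambda\delta}.$$

Let $u$ be the $j$-th unit vector produced, and let $\omega\in\{0,1\}^n$ be supported on the indices of shifts chosen after $u$ was produced. We claim that $u(\cdot+\omega\cdot\mathbf h)$ is represented on this orbit by a function of norm at most $M^j$.

Indeed,
$$u=\|\Pi z\|_2^{-1}\Big(z-\sum_l\langle z,w_l\rangle w_l\Big),\qquad|\langle z,w_l\rangle|\le1,$$
where the $w_l$ are earlier unit vectors. Here $z$ is either a seed, or is given by (4.1) in terms of the preceding unit vector and new indices outside the support of $\omega$. By induction, $z(\cdot+\omega\cdot\mathbf h)$ has a representative of norm at most $e^TM^{j-1}$. Likewise each $w_l(\cdot+\omega\cdot\mathbf h)$ has one of norm at most $M^{j-1}$. This proves the claim.

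Taking $\omega=0$ shows that every $w_l$ lies in $\mathcal N_N(\varepsilon^{-O(1)})$.

**Step 5: conclusion.** When the construction stops,
$$3\lambda\le\langle f,Kf\rangle\le\lambda+2\|f-\Pi f\|_2.$$
So $\sum_l\langle f,w_l\rangle^2\ge\lambda^2$, and some $l$ has $|\langle f,w_l\rangle|\ge\lambda^2/4$. Take $R=8\lambda^{-2}$. By (2.1), one of the functions $\pm[w_l]_R/R$ has inner product at least $\lambda^4/64$ with $f$. ∎

## 5. Changing the period

**Proposition 5.1.** *There is $C=C(L)$ with the following property. Let the functions $u_i$ lie jointly in $\mathcal N_N(T)$, and suppose $p_1(N),N'\ge\exp(T^C)$. Then there are functions $u_i':\mathbb Z_{N'}\to\mathbb R$ such that*
$$\Big|\mathbb E_{\mathbf n\in\mathbb Z_N^D}\Psi\big((u_{i_\nu}(\varphi_\nu(\mathbf n)))_{\nu\in I}\big)-\mathbb E_{\mathbf n\in\mathbb Z_{N'}^D}\Psi\big((u'_{i_\nu}(\varphi_\nu(\mathbf n)))_{\nu\in I}\big)\Big|\le e^{-T}$$
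*for every finite family $(i_\nu,\varphi_\nu)_{\nu\in I}$ and every $\Psi$ satisfying the following conditions.*

* *The $\varphi_\nu$ are integer affine forms in $D\le L$ variables, with coefficients at most $e^T$ in absolute value and with at most $T$ distinct linear parts.*
* *The function $\Psi:\mathbb R^I\to[0,1]$ is $e^T$-Lipschitz for the supremum norm.*

The number of distinct constant terms may be exponential in $T$. This is needed in §6.

We begin with a periodic form of Theorem B.

**Lemma 5.2.** *Let $\mathfrak h$ be a model of cost $T$ whose basis is adapted to the lower central series, with nilmanifold $H/\Gamma$. Let $g:\mathbb Z^D\to H$, with $D\le L$, be such that $\log g$ is a polynomial of degree at most $s$ vanishing at 0, and $g(\mathbf n)\Gamma$ is $N$-periodic in each variable. Let $\xi$ be a linear functional on $\mathfrak h_{(r)}$ vanishing on $\mathfrak h_{(r+1)}$. Suppose that $\|F\|\le e^T$ and*
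$$F(\exp(Y)z)=e(\xi(Y))F(z)\quad(Y\in\mathfrak h_{(r)}),\qquad\big|\mathbb E_{\mathbf n\in\mathbb Z_N^D}F(g(\mathbf n)\Gamma)\big|\ge e^{-T}.$$
*Then there are Lie algebra homomorphisms $\eta_i:\mathfrak h\to\mathbb R$ with $T$-bounded integer coefficients such that $\eta_i(\log g(\mathbf n))\in\mathbb Z$ for all $\mathbf n$, and $\xi$ vanishes on $\mathfrak k_{(r)}$, where $\mathfrak k=\bigcap_i\ker\eta_i$.*

*Proof.* If $\xi=0$, take no $\eta_i$. Otherwise pass to $H/H_{(r+1)}$, on whose nilmanifold $F$ is defined. Use the filtration whose $j$-th term, for $j\ge1$, is the image of $H_{(\lceil j/s\rceil)}$. It has degree at most $s^2$, and $g$ is a polynomial sequence for it.

Choose $z_0$ with $T$-bounded logarithm and $|F(z_0\Gamma)|\ge e^{-T}$. For $w$ in the now central subgroup $H_{(r)}$, we have $e(\xi(\log w))=F(z_0w\Gamma)/F(z_0\Gamma)$. So $\xi$ has $T$-bounded size, by (M1) and (M3).

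Apply Theorem B with $R=mN$, for all large $m$. The average does not depend on $m$. There are only finitely many possible tuples $(\eta_i)$, so one tuple occurs for infinitely many $m$. For this tuple the binomial coefficients of each $\eta_i\circ g$ are integers. Finally, in an $r$-step group, commutators of length $r$ correspond under $\exp$ to brackets of length $r$. This gives the assertion about $\xi$. ∎

Write $X\sim_QX'$ if $X$ and $X'$ satisfy exactly the same equations $a\cdot Y=b$ with $a\in\mathbb Z^d$, $b\in\mathbb Z$ and $|a|,|b|\le Q$.

Consider the following data:

* a model $\mathfrak g$ of cost $T$;
* vectors $X\in N^{-1}\mathbb Z^d$ and $X'\in N'^{-1}\mathbb Z^d$ of norm at most $e^T$;
* homogeneous integer forms $\ell_1,\dots,\ell_t$ in $D\le L$ variables, with $t\le T$ and coefficients at most $e^T$ in absolute value.

For $Y\in\mathfrak g$ put $Y^{\mathbf n}=(\ell_1(\mathbf n)Y,\dots,\ell_t(\mathbf n)Y)\in\mathfrak g^t$. Define
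$$\mu_X(F)=\mathbb E_{\mathbf n\in\mathbb Z_N^D}F(\exp(X^{\mathbf n})\Gamma^t),$$
and define $\mu_{X'}$ in the same way using $N'$.

**Lemma 5.3.** *There is $C=C(L)$ such that, if $p_1(N)\ge Q\ge\exp(T^C)$ and $X\sim_QX'$, then $|\mu_X(F)-\mu_{X'}(F)|\le e^{-T}$ for every $F$ on $G^t/\Gamma^t$ with $\|F\|\le e^T$.*

*Proof.* We separate homogeneous degrees in the Lie algebra, as Altman does [Al], and induct on the step, as Leng does [Le].

**The subgroup attached to an affine subspace.** Let $Z\in\mathbb Z^d$ and let $V$ be a rational subspace of $\mathfrak g$. For $\mathbf n\in\mathbb Z^D$, let $\mathfrak b_{\mathbf n}\subseteq\mathfrak g^t$ be the subalgebra generated by
$$\operatorname{ad}(Z^{\mathbf n})^jY^{\mathbf n}\qquad(j\ge0,\ Y\in V).\tag{5.1}$$
Let $\mathfrak h=\mathfrak h(Z,V)$ be generated by all the $\mathfrak b_{\mathbf n}$, and put $H=\exp\mathfrak h$.

The expression (5.1) is linear in $Y$ and homogeneous of degree $j+1$ in $\mathbf n$. The algebra $\mathfrak h$ is spanned by brackets of length at most $s$ of its coefficient vectors. Hence $\mathfrak h$ is $T$-rational whenever $Z$ is $T$-bounded and $V$ is $T$-rational.

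For $Y\in V$ put $g_Y(\mathbf n)=\exp(Z^{\mathbf n}+Y^{\mathbf n})\exp(-Z^{\mathbf n})$. The path
$$\tau\mapsto\exp(\tau Z^{\mathbf n}+\tau Y^{\mathbf n})\exp(-\tau Z^{\mathbf n})$$
has left logarithmic derivative $e^{\tau\operatorname{ad}(Z^{\mathbf n})}Y^{\mathbf n}\in\mathfrak h$. Therefore $g_Y(\mathbf n)\in H$. Integrating over $[0,1]$ shows that every homomorphism $\eta:\mathfrak h\to\mathbb R$ satisfies
$$\eta(\log g_Y(\mathbf n))=\sum_{j=0}^{s-1}\frac{\eta(\operatorname{ad}(Z^{\mathbf n})^jY^{\mathbf n})}{(j+1)!}.\tag{5.2}$$
Since $Z$ is integral, $g_Y(\mathbf n)\Gamma^t=\exp((Z+Y)^{\mathbf n})\Gamma^t$. So if $X,X'\in Z+V$, both $\mu_X$ and $\mu_{X'}$ are supported on $H\Gamma^t/\Gamma^t\cong H/(H\cap\Gamma^t)$.

Finally, let $Z_1\in Z+V$ and $Y\in V$. Then
$$\operatorname{ad}(Z_1^{\mathbf n})^jY^{\mathbf n}\equiv\operatorname{ad}(Z^{\mathbf n})^jY^{\mathbf n}\pmod{[\mathfrak b_{\mathbf n},\mathfrak b_{\mathbf n}]}.\tag{5.3}$$
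This follows by induction on $j$, because $Z_1^{\mathbf n}-Z^{\mathbf n}\in\mathfrak b_{\mathbf n}$ and the derivation $\operatorname{ad}(Z^{\mathbf n})$ preserves both $\mathfrak b_{\mathbf n}$ and its commutator subalgebra.

**The induction.** We prove the following for $r=0,\dots,s$, for all $T$ and all data as above.

*Claim.* There is $C_r$ with the following property. Assume $p_1(N)\ge Q\ge\exp(T^{C_r})$ and $X\sim_QX'$. Suppose $X,X'\in Z+V$, where $Z\in\mathbb Z^d$ has $|Z|\le e^T$ and $V$ is spanned by integer vectors of norm at most $e^T$. Let $F$ be an $H_{(r+1)}$-invariant function on $H\Gamma^t/\Gamma^t$ with $\|F\|\le e^T$, the norm being computed with $Y\in\mathfrak h$. Then $|\mu_X(F)-\mu_{X'}(F)|\le e^{-T}$.

The lemma is the case $r=s$, $Z=0$, $V=\mathfrak g$. For $r=0$ the function $F$ is constant, and there is nothing to prove.

Let $r\ge1$. The torus $H_{(r)}/H_{(r+1)}(H_{(r)}\cap\Gamma^t)$ has dimension at most $T^2$. It acts on the nilmanifold of $H/H_{(r+1)}$, commuting with $H$. Convolve $F$ along this action with a product of Fejér kernels of $T$-bounded order, in the coordinates given by (M2). This writes $F$, up to uniform error $e^{-T}/4$, as a sum of a $T$-bounded number $J$ of functions $F_\xi$. Each satisfies $\|F_\xi\|\le e^T$ and transforms under $H_{(r)}$ by a frequency $\xi$, as in Lemma 5.2.

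It suffices to prove $|\mu_X(F_\xi)-\mu_{X'}(F_\xi)|\le\delta:=e^{-T}/(2J)$ for each $\xi$. We may therefore assume that $|\mu_{X^*}(F_\xi)|\ge\delta/2$ for some $X^*\in\{X,X'\}$.

Apply Lemma 5.2, through (M2) and with parameter $T^{O(1)}$, to $g_{X^*-Z}$. For the resulting homomorphisms $\eta_i$, write (5.2) as
$$\eta_i(\log g_Y(\mathbf n))=\sum_\alpha\lambda_{i,\alpha}(Y)\,\mathbf n^\alpha\qquad(Y\in V).$$
The linear functionals $s!\,\lambda_{i,\alpha}$ have $T$-bounded norm and are integral on $V\cap\mathbb Z^d$. For $Y=X^*-Z$ the polynomial is integer-valued and has degree at most $s$. Hence each $s!\,\lambda_{i,\alpha}(X^*-Z)$ is an integer, and it is $T$-bounded.

Put $V_1=V\cap\bigcap_{i,\alpha}\ker\lambda_{i,\alpha}$. We have shown that $X^*+V_1$ is a $T$-rational affine subspace. If $C_r$ is large enough, then $X\sim_QX'$ forces it to contain both $X$ and $X'$. By Lemma 2.1(b), applied to $X$, it also contains a $T$-bounded integer point $Z_1$.

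Different terms of (5.2) have different degrees in $\mathbf n$. So each $\eta_i$ kills every element (5.1) with $Y\in V_1$. By (5.3),
$$\mathfrak h(Z_1,V_1)\subseteq\mathfrak h\cap\bigcap_i\ker\eta_i.$$
Thus $\xi$ vanishes on $\mathfrak h(Z_1,V_1)_{(r)}$. The restriction of $F_\xi$ to the smaller nilmanifold is therefore invariant under $\exp\mathfrak h(Z_1,V_1)_{(r)}$. The claim for $r-1$, with parameter $T^{O(1)}$, gives the required bound. ∎

*Proof of Proposition 5.1.* Write $u_i(x)=F_i(\exp(xX)\Gamma)$. Let $Q=\lceil\exp(T^{C'})\rceil$, with $C'$ large.

Let $\mathcal A$ be cut out by all integer equations $a\cdot Y=b$ with $|a|,|b|\le Q$ that $X$ satisfies. By Lemma 2.1 we have $\mathcal A=Z+\sum_{j\le m}\mathbb Rv_j$, where $Z$ and the independent vectors $v_j$ are integral and $T$-bounded. Write $X=Z+\sum_j\theta_jv_j$. Let $R=(2Q+1)^{d+1}+1$, and consider the points
$$X'=Z+\sum_{j\le m}\frac{\lfloor N'\theta_j\rfloor+y_j}{N'}\,v_j,\qquad y\in[R]^m.$$
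They all lie in $\mathcal A\cap N'^{-1}\mathbb Z^d$. An equation that $X$ fails does not hold identically on $\mathcal A$, so it holds for at most a proportion $1/R$ of the $y$. Hence some $y$ gives $X\sim_QX'$. Moreover,
$$|X-X'|\le\exp(T^{O(1)})/N'.$$

Define $u_i'(x)=F_i(\exp(xX')\Gamma)$. Given the forms, write $\varphi_\nu=\ell_{j(\nu)}+b_\nu$ and put
$$F(z_1,\dots,z_t)=\Psi\Big(\big(F_{i_\nu}(\exp(b_\nu X)z_{j(\nu)})\big)_{\nu\in I}\Big).$$
By (M3), $\|F\|$ is $T$-bounded. The first average in the proposition is $\mu_X(F)$.

By BCH, $\exp(b_\nu X')=\exp(Y_\nu)\exp(b_\nu X)$ with $|Y_\nu|\le\exp(T^{O(1)})/N'$. So the second average is within $\exp(T^{O(1)})/N'$ of $\mu_{X'}(F)$. Lemma 5.3, with parameter $T^{O(1)}$, completes the proof once $C'$ and then $C$ are taken large enough. ∎

## 6. Proof of Theorem 1 and Corollary 2

Let $R$ be a large integer and put $\varepsilon=1/R$. It suffices to obtain the error $O(\varepsilon)$ under the assumption $P\ge\exp(R^C)$, for a large constant $C$.

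### Step 1: grouping dependent forms

Let $W$ be the set of maps $x\mapsto ax+b$ with integers $0<|a|\le L$ and $|b|\le L$. Since $P>L$, the group they generate acts on both $\mathbb Z_N$ and $\mathbb Z_{N'}$. Let $\Sigma$ be the set of nonempty tuples of at most $L$ elements of $W$. For $\sigma\in\Sigma$ put $f^\sigma(y)=\prod_{w\in\sigma}f(wy)$.

Group the forms of $\Phi$ whose linear parts are proportional. This gives
$$S_\Phi(f)=\mathbb E_{\mathbf n}\prod_{j=1}^rf^{\sigma_j}(\psi_j(\mathbf n)),\tag{6.1}$$
where the $\psi_j$ are primitive, homogeneous and pairwise independent, and form a system of size at most $L$.

For such forms and $p_1(N)$ large in terms of $L$, the generalized von Neumann theorem (see [GT1] and [CS, §2.1]) gives
$$\Big|\mathbb E_{\mathbf n}\prod_jg_j(\psi_j(\mathbf n))\Big|\le\min_j\|g_j\|_{U^L}\qquad\text{whenever all }|g_j|\le1.\tag{6.2}$$
The difficulty is that the transferred versions of the functions $f^\sigma$ must all arise from a single function $f'$. We enforce this on a Følner set.

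### Step 2: a Følner set and a convex set of patterns

Let $\mathcal M$ consist of the integers $\pm\prod_{p\le L}p^{k_p}$, where $p$ runs over primes and $0\le k_p<R$. Put $\Delta=\prod_{p\le L}p^R$ and
$$\Theta=\{x\mapsto(x+b)/m\ :\ m\in\mathcal M,\ b\in\mathbb Z,\ 0\le b<R\Delta\}.$$
Then $|\mathcal M|\le R^{O(1)}$ and $\Delta,|\Theta|\le e^{O(R)}$.

If $w(x)=ax+b'$ and $\tau(x)=(x+b)/m$, then
$$w\tau(x)=\frac{x+b+b'm/a}{m/a}.$$
For $w\in W$, we have $m/a\in\mathcal M$ for all but a proportion $O(\varepsilon)$ of the $m$. Also $|b'm/a|\le L\Delta$. It follows that $\Theta^\circ=\{\tau\in\Theta:W\tau\subseteq\Theta\}$ satisfies
$$|\Theta^\circ|=(1-O(\varepsilon))|\Theta|,\qquad|\Theta^{-1}W|=|W^{-1}\Theta|=(1+O(\varepsilon))|\Theta|.\tag{6.3}$$

A *pattern* is a map $z:W\Theta\to f(\mathbb Z_N)$. Put
$$\pi(z)=\Big(\prod_{w\in\sigma}z(w\tau)\Big)_{\sigma\in\Sigma,\ \tau\in\Theta}.$$
Let $\mathcal C\subseteq[0,1]^{\Sigma\times\Theta}$ be the convex hull of these vectors. Give $\mathbb R^{\Sigma\times\Theta}$ the Euclidean norm $\|v\|_*^2=\sum_\sigma\mathbb E_\tau v_{\sigma,\tau}^2$. The nearest-point projection $\Pi_{\mathcal C}$ is 1-Lipschitz for this norm.

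For a $\mathcal C$-valued function $U$ on either cyclic group, define
$$(\mathcal EU)_\sigma(y)=\mathbb E_{\tau\in\Theta}\,U(\tau^{-1}y)_{\sigma,\tau}.$$
The function $U^*(x)=(f^\sigma(\tau x))_{\sigma,\tau}$ is $\mathcal C$-valued, and $(\mathcal EU^*)_\sigma=f^\sigma$.

### Step 3: regularization

Start with a constant function $U_0:\mathbb Z_N\to\mathcal C$. Suppose that $\|f^\sigma-(\mathcal EU_j)_\sigma\|_{U^L}>\varepsilon$ for some $\sigma$. Apply Theorem 4.1 to this difference after the change of variable $y\mapsto\Delta^{-1}y$. We obtain a 1-bounded $u_j\in\mathcal N_N(R^{O(1)})$ with
$$\mathbb E_y\big(f^\sigma-(\mathcal EU_j)_\sigma\big)(y)\,u_j(\Delta y)\ge\theta:=R^{-O(1)}.$$
Define
$$V_j(x)_{\sigma',\tau}=1_{\sigma'=\sigma}\,u_j(\Delta\tau x),\qquad U_{j+1}(x)=\Pi_{\mathcal C}\big(U_j(x)+\theta V_j(x)\big).\tag{6.4}$$
We have $\|V_j(x)\|_*\le1$. Substituting $y=\tau x$ gives $\mathbb E_x\langle U^*(x)-U_j(x),V_j(x)\rangle_*\ge\theta$. Hence $\mathbb E_x\|U^*(x)-U_j(x)\|_*^2$ decreases by at least $\theta^2$ at each step.

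After $J\le|\Sigma|\theta^{-2}$ steps we reach $U=U_J$ with
$$\|f^\sigma-(\mathcal EU)_\sigma\|_{U^L}\le\varepsilon\qquad\text{for all }\sigma\in\Sigma.\tag{6.5}$$

### Step 4: transfer

By (6.4), $(\mathcal EU)_\sigma(y)$ is a fixed $[0,1]$-valued function of the real numbers
$$u_j(\Delta\tau'\tau^{-1}y)\qquad(j<J,\ \tau,\tau'\in\Theta).$$
Its Lipschitz constant for the supremum norm is at most $J\theta|\Theta|^{1/2}\le e^{O(R)}$.

If $\tau$ and $\tau'$ have parameters $(m,b)$ and $(m',b')$, then
$$\Delta\tau'\tau^{-1}y=(\Delta/m')(my-b+b').$$
These are integer affine maps with coefficients $e^{O(R)}$, and they have at most $|\mathcal M|^2\le R^{O(1)}$ distinct slopes.

We may therefore apply Proposition 5.1 to $u_0,\dots,u_{J-1}$ with $T=R^{O(1)}$. Define $U':\mathbb Z_{N'}\to\mathcal C$ by the recursion (6.4), with $u_j'$ in place of $u_j$ and with the same starting point and choices of $\sigma$. Combining the proposition with (6.1), (6.2) and (6.5), we get for every $\Phi$
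$$\mathbb E_{\mathbf n\in\mathbb Z_{N'}^D}\prod_j(\mathcal EU')_{\sigma_j}(\psi_j(\mathbf n))=S_\Phi(f)+O(\varepsilon).\tag{6.6}$$

### Step 5: random tiling

This step is a randomized substitute for the Rokhlin lemma. For each $x\in\mathbb Z_{N'}$ choose a random pattern $z_x$ with $\mathbf E\,\pi(z_x)=U'(x)$, and a uniform label $t_x\in[0,1]$. All these choices are independent, and $\mathbf E$ denotes expectation over them.

For $y\in\mathbb Z_{N'}$, let $\tau\in\Theta$ minimize $t_{\tau^{-1}y}$, breaking ties by a fixed order, and put
$$f'(y)=z_{\tau^{-1}y}(\tau).$$
Then $f'$ takes only values of $f$. Moreover $(f')^\sigma(y)$ depends only on the choices made at the points of $\Theta^{-1}Wy$.

Call $y$ *free* if the points $\gamma y$, for $\gamma\in\Theta^{-1}W$, are distinct. The maps $\gamma$ have integer coefficients of size $e^{O(R)}$, far below $p_1(N')$. So two distinct such maps agree at no more than one point of $\mathbb Z_{N'}$. All but $O(|\Theta|^2)$ points are therefore free.

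Fix a free $y$. The element $\gamma\in\Theta^{-1}W$ minimizing $t_{\gamma y}$ is uniformly distributed and independent of the patterns. Suppose that $\gamma=\tau^{-1}$ with $\tau\in\Theta^\circ$, and put $x=\tau^{-1}y$. For every $w\in W$, the point $x=(w\tau)^{-1}wy$ also has the least label in $\Theta^{-1}wy$. Hence $f'(wy)=z_x(w\tau)$, and so $(f')^\sigma(y)=\pi(z_x)_{\sigma,\tau}$. By (6.3),
$$\mathbf E\,(f')^\sigma(y)=(\mathcal EU')_\sigma(y)+O(\varepsilon).\tag{6.7}$$

Now choose $\mathbf n,\mathbf n'\in\mathbb Z_{N'}^D$ independently and uniformly. The $2r$ sets $\Theta^{-1}W\psi_j(\mathbf n)$ and $\Theta^{-1}W\psi_j(\mathbf n')$ are pairwise disjoint except with probability $O(|\Theta|^2/N')$. Indeed, since the $\psi_j$ are pairwise independent, each possible coincidence is an affine equation with a linear coefficient invertible modulo $N'$.

When these sets are disjoint, the corresponding factors in (6.1) for $f'$ are independent. So (6.6) and (6.7) give
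$$\mathbf E\,S_\Phi(f')=S_\Phi(f)+O(\varepsilon),\qquad\operatorname{Var}S_\Phi(f')=O(|\Theta|^2/N')=O(\varepsilon^2).$$
There are $O(1)$ systems of size at most $L$. Hence $\mathbf E\sum_\Phi|S_\Phi(f')-S_\Phi(f)|^2=O(\varepsilon^2)$, and some outcome $f'$ proves Theorem 1. ∎

### Proof of Corollary 2

Put $\delta=C(\log P)^{-c}$ as in Theorem 1, and assume that $P$ is large.

(1) Transfer a set attaining $m_\Phi(\alpha,N)$. Density is the average for the system $(x)$. So we obtain $A'\subseteq\mathbb Z_{N'}$ of density at least $\alpha-\delta$ with $S_\Phi(1_{A'})\le m_\Phi(\alpha,N)+\delta$.

Add at most $\delta N'+1$ elements to reach density $\alpha$. Each form is uniformly distributed on $\mathbb Z_{N'}$, so this changes $S_\Phi$ by $O(\delta)$. By symmetry,
$$|m_\Phi(\alpha,N)-m_\Phi(\alpha,N')|=O(\delta).$$
The limit therefore exists, and letting $p_1(N')\to\infty$ gives the rate.

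(2) We use the removal lemma of Král', Serra and Vena, in the form [CS, Theorem 8.4], which has no independence hypothesis. It states the following for fixed homogeneous forms $\ell_i$ and $N'$ coprime to an integer depending on them. If $\mathbb E_{\mathbf n}\prod_i1_{A_i}(\ell_i(\mathbf n))=o(1)$, then deleting $o(N')$ elements from each $A_i\subseteq\mathbb Z_{N'}$ makes this average zero.

Transfer a set attaining $d_{\mathcal F}(N)$ to a set $A'$, so that $S_\Phi(1_{A'})\le\delta$ for all $\Phi\in\mathcal F$. For each $\Phi$, apply the removal lemma to its linear parts and the sets $A_i=A'-\varphi_i(0)$. Deleting the corresponding elements of $A'$ gives $d_{\mathcal F}(N')\ge d_{\mathcal F}(N)-o(1)$ as $P\to\infty$. Symmetry completes the proof. ∎

## 7. Proof of Theorem 3

Digit expansions give subsets of $\mathbb Z_p$ of logarithmic size whose additive relations cannot occur in $\mathbb Z$. Constructions of this kind go back to Straus [St]. We place such a set in the Fourier spectrum and detect it with boundedly many systems.

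Let $n_0=p+1$, and let $n_{i+1}$ be the integer nearest to $n_i/3$. Stop at $n_\ell=1$. Then $\ell=\log_3p+O(1)$, and the residues $\pm n_1,\dots,\pm n_\ell$ are distinct and nonzero modulo $p$.

Define $w_0$ on $\mathbb Z_p$ by $w_0(\pm1)=2$, by $w_0(\pm n_i)=1$ for $1\le i<\ell$, and by $w_0=0$ elsewhere. With $\beta=1/(6\ell)$, the function
$$f(x)=\frac12+\beta\sum_\xi\sqrt{w_0(\xi)}\,e(\xi x/p)$$
takes values in $[0,1]$.

For any $[0,1]$-valued function $F$ on a cyclic group of prime order, put $g=F-\frac12$ and $w=\beta^{-2}|\hat g|^2$. Let $Q(t)=(t-1)^2(t-2)^2$, and define
$$I_0=w(0),\qquad I_1=\sum w^2,\qquad I_2=\sum w^2(w-1)^2,\qquad I_3=\sum w^2Q(w),$$
$$I_4=\sum_{\xi,\zeta}w(\xi)^2\,w(\zeta)^2\,(w(\zeta)-1)^2\prod_{a\in\{0,\pm1\}}Q\big(w(3\xi+a\zeta)\big).$$
For $F=f$ these equal $0,\ 2\ell+6,\ 8,\ 0,\ 0$ respectively. The last vanishes because $n_{i-1}\in3n_i+\{0,\pm1\}$ for $1\le i\le\ell$, and $n_0\equiv n_\ell\pmod p$.

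**The $I_j$ are combinations of averages $S_\Phi$.** Expand $I_4$ into monomials in $w$, which have degree at most 18. Since $|\hat g(\xi)|^2=\hat g(\xi)\hat g(-\xi)$, each monomial is a constant of size $O(\beta^{-36})$ times an expression
$$\sum_{\xi,\zeta}\prod_{i=1}^t\hat g(a_i\xi+b_i\zeta)=\mathbb E_{x:\ \sum a_ix_i=\sum b_ix_i=0}\ \prod_{i=1}^tg(x_i),\qquad t\le36.$$
Each of $\pm(1,0)$ and $\pm(0,1)$ occurs at least twice among the pairs $(a_i,b_i)$. Solving for two of the variables therefore parametrizes the solutions by a homogeneous system of size at most 36. Every nonzero combination of the two equations involves at least four variables, so the forms are pairwise independent.

The same argument with one equation applies to $I_1,I_2,I_3$, and $I_0$ corresponds to the system $(x,y)$. Expanding $g=F-\frac12$ only introduces subsystems. Consequently
$$|I_j(f)-I_j(f')|\ll\beta^{-36}\max_\Phi|S_\Phi(f)-S_\Phi(f')|,\tag{7.1}$$
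where $\Phi$ ranges over the systems in Theorem 3.

**These values cannot be reproduced modulo $q$.** Suppose that all five quantities for $f':\mathbb Z_q\to[0,1]$ are within $1/100$ of those for $f$. Let $w$ now refer to $f'$.

Since $I_3<I_2/4$, some $\zeta$ has $(w(\zeta)-2)^2<1/4$, and so $w(\zeta)>3/2$. The bound on $I_0$ shows that $\zeta\ne0$. The bound on $I_1$ shows that the set $B=\{\xi:w(\xi)\ge1/2\}$ has at most $8\ell+24$ elements.

For every $\xi\in B$, at least one of $3\xi$, $3\xi+\zeta$, $3\xi-\zeta$ lies in $B$. Otherwise a single term of the nonnegative sum $I_4$ would be at least $\frac14(9/16)^4>1/100$.

Starting from $m_0=1$, we thus find integers $m_{j+1}\in3m_j+\{0,\pm1\}$ with $m_j\zeta\in B$ for all $j$. These integers increase strictly, and $m_j\le4^j$. For large $p$,
$$4^{8\ell+24}=O(p^{10.1})<q.$$
So $m_0\zeta,\dots,m_{8\ell+24}\zeta$ are $8\ell+25$ distinct elements of $B$, a contradiction.

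By (7.1), $\max_\Phi|S_\Phi(f)-S_\Phi(f')|\gg(\log p)^{-36}$.

Finally, choose $A\subseteq\mathbb Z_p$ by including each $x$ independently with probability $f(x)$. For each of the boundedly many systems in question, $S_\Phi(1_A)$ has mean $S_\Phi(f)+O(1/p)$ and variance $O(1/p)$. Hence some $A$ satisfies $S_\Phi(1_A)=S_\Phi(f)+O(p^{-1/2})$ for all of them. This set proves Theorem 3. ∎
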